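\documentclass[reqno]{amsart}

\usepackage{mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\I}{\mathbb{I}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\abs}[1]{\lvert #1 \rvert}

\begin{document}
\title[A density argument for the breakdown of precipitation bands]%
{A density argument for the breakdown \\ of Liesegang precipitation bands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the breakdown theorem of Darbenas and Oliver
for the equation
\begin{equation*}
  \omega(x)
  = \Gamma - x^2 \int_0^1 K(\theta) \, H(\omega(x\theta)) \, \d\theta \,,
\end{equation*}
a reduced model for Liesegang precipitation.  Here $\Gamma$ is a
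positive constant, $H$ is the Heaviside function, and the non-negative
kernel $K$ vanishes like $(1-\theta)^\sigma$ at $\theta=1$.  The
theorem says that infinitely many alternating intervals of positivity
(``rings'') and negativity (``gaps'') of $\omega$ must accumulate at a
finite point.

The proof consists of two observations.  In an unbounded pattern, the
rings would have density zero.  On the other hand, the gap after a
thin ring is at most a fixed multiple of that ring in width.  The
argument applies to every $\sigma \in (0,1)$, whereas the original one
requires $\sigma < \log_2 3 - 1$.  An explicit example shows that the
theorem fails for $\sigma=1$.
\end{abstract}

\maketitle

\section{Introduction}

When a diffusing substance triggers a reaction by crossing a
threshold, the reaction term is naturally modeled by a relay.  If the
relay may only be on or off, the resulting equations are known to be
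well-posed under a transversality condition \cite{GST}.  Without such
a condition, existence is obtained by admitting intermediate states of
the relay \cite{Visintin}.  One would like to know whether these
intermediate states are ever forced by the dynamics.

Liesegang precipitation provides a test case.  Keller and Rubinow
\cite{KR} described it by a reaction-diffusion system with a
supersaturation threshold.  Hilhorst \emph{et al.}\
\cite{HHMO07,HHMO09} reduced that system, in a fast reaction limit, to
a scalar equation known as the \emph{HHMO-model}, and asked whether
its relay remains binary.  Darbenas, van der Hout, and Oliver obtained
conditional results on uniqueness \cite{DHO20} and on the long-time
behavior \cite{DHO22}.  For a simplified version of the model,
Darbenas and Oliver \cite{DO} showed that the pattern of separate
rings and gaps ends at a finite distance from the origin.  This paper
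is concerned with the proof of that result.

The simplified model is the integral equation
\begin{equation}
  \label{e.omega}
  \omega(x)
  = \Gamma - x^2 \int_0^1 K(\theta) \, H(\omega(x\theta)) \, \d\theta
\end{equation}
for $x \geq 0$, with $\Gamma>0$ and $H$ the Heaviside function.  We
assume throughout that $K \in C([0,1])$ has an absolutely continuous
derivative on $[0,z]$ for each $z<1$, and we work with the following
conditions:
\begin{enumerate}[label={\upshape(\roman*)}]
\item \label{i.pos}
$K>0$ almost everywhere,
\item \label{i.asy}
$K(\theta) \sim k \, (1-\theta)^\sigma$ as $\theta \to 1$, where $k>0$
and $0<\sigma<1$,
\item \label{i.con}
$K'' \leq 0$ almost everywhere in some left neighborhood of
$\theta=1$.
\end{enumerate}

The main theorem of Darbenas and Oliver \cite[Theorem~4]{DO} states
that if a solution has infinitely many rings, its zeros have a finite
accumulation point.  (Statement numbers refer to the arXiv version.)
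Their kernels are non-negative, which is a standing assumption in
\cite[Section~4]{DO}.  They satisfy \ref{i.asy} with
$\sigma < \log_2 3 - 1$, and they have $K''>0$ on $(0,\theta^*)$ and
$K''<0$ on $(\theta^*,1)$ for some $\theta^* \in (0,1)$.  Such a
kernel has finitely many zeros, so it satisfies
\ref{i.pos}--\ref{i.con}.

The proof in \cite{DO}, the only one known to us, shows that the
distances between consecutive zeros eventually decrease geometrically.
It needs a preliminary lemma on the widths of the rings, estimates of
alternating sums for both parities of the index, an inequality with
four error terms, and a final passage from even to odd indices.  The
restriction on $\sigma$ serves to make the contraction ratio less than
one.

Our point is that no contraction is needed.  If the zeros were
unbounded, then \eqref{e.omega}, evaluated at these zeros, would force
the rings to have density zero.  To reach a contradiction, it
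therefore suffices to bound each gap by \emph{some} fixed multiple of
the preceding ring.  This proves the theorem for all kernels
satisfying \ref{i.pos}--\ref{i.con}.  We also show that the range
$\sigma<1$ cannot be extended to its endpoint.

Both ingredients have antecedents.  The bound on the gaps rests on an
idea from \cite[Theorem~4 and Remark~7]{DO}: the contribution of the
earlier rings has a one-sided bound on its second derivative, so that
its values at three points can be compared.  The density statement is
a crude, unconditional counterpart of the averaged $x^{-2}$ law for
precipitation in \cite{DHO22}, and its proof applies to all rings at
once an estimate which \cite[Lemma~3]{DO} applies to the last ring.
What is new here is the use of the one against the other.  No result
from these papers is assumed in our proofs.

Section~\ref{s.model} recalls the model and fixes terminology.  The
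whole proof is contained in Lemma~\ref{l.density}, Lemma~\ref{l.gap},
and Theorem~\ref{t.breakdown} of Section~\ref{s.breakdown}.  The
example with $\sigma=1$ is constructed in Section~\ref{s.example}, and
Section~\ref{s.discussion} mentions two open questions.

\section{The simplified HHMO-model and its ring patterns}
\label{s.model}

In the HHMO-model, the reactant concentration $u$ obeys
\begin{equation}
  u_t = u_{xx}
    + \frac{\alpha\beta}{2\sqrt t} \, \delta(x - \alpha\sqrt t)
    - p \, u \,,
\end{equation}
where $\alpha,\beta>0$ and the relay $p$ turns on permanently wherever
$u$ has exceeded a threshold.  The simplification in
\cite[Section~3]{DO} tests the threshold only at the moving source and
drops a damping term from the equation for the deviation of $u$ from a
self-similar profile.  The value $\omega$ of this deviation at the
source then solves \eqref{e.omega} for an explicit kernel with
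$\sigma = \tfrac12$.  We only use \eqref{e.omega} itself.

\begin{definition}
A \emph{ring pattern} on $[0,x^*)$, where $0 < x^* \leq \infty$, is a
continuous solution of \eqref{e.omega} on this interval whose zeros
are isolated.
\end{definition}

Given a ring pattern, let $x_1 < x_2 < \dots$ be the zeros at which it
changes sign, and put $x_0=0$.  As $\omega(0) = \Gamma > 0$, we have
$\omega \geq 0$ on the \emph{rings} $(x_{2n},x_{2n+1})$ and
$\omega \leq 0$ on the \emph{gaps} $(x_{2n+1},x_{2n+2})$.  If there are
only finitely many $x_n$, the last ring or gap extends to $x^*$.  The
non-degenerate solutions with infinitely many rings considered in
\cite{DO} are ring patterns for which the sequence $\{x_n\}$ is
infinite.

We write $R$ for the union of the rings, $\I_R$ for its indicator
function, and $\abs{\,\cdot\,}$ for Lebesgue measure.  Then
$H(\omega) = \I_R$ almost everywhere, so that
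\begin{equation}
  \label{e.rings}
  \omega(x)
  = \Gamma - x^2 \int_0^1 K(\theta) \, \I_R(x\theta) \, \d\theta \,.
\end{equation}
The total width of the rings up to $x$ is denoted by
$m(x) = \abs{R \cap [0,x]}$.

\section{Breakdown of ring patterns}
\label{s.breakdown}

We first show that an unbounded pattern would consist mostly of gaps.

\begin{lemma} \label{l.density}
Suppose that $K$ satisfies \ref{i.pos} and that $\omega$ is a ring
pattern with $x_n \to \infty$.  Then $m(x_n)/x_n \to 0$.
\end{lemma}

\begin{proof}
The set $E_n = \{\theta \in [0,1] \colon x_n \theta \in R\}$ has
measure $m(x_n)/x_n$.  Since $\omega(x_n)=0$, equation \eqref{e.rings}
gives $\int_{E_n} K \, \d\theta = \Gamma/x_n^2$.  Hence, for every
$\eps>0$,
\begin{equation}
  \abs{E_n} \leq \abs{\{K<\eps\}} + \frac{\Gamma}{\eps \, x_n^2} \,.
\end{equation}
Let $n \to \infty$ and then $\eps \to 0$.
\end{proof}

Next, we show that a thin ring cannot be followed by a much wider gap.

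\begin{lemma} \label{l.gap}
Suppose that $K$ satisfies \ref{i.asy} and \ref{i.con}, and fix
$\lambda>1$ so large that $\lambda^\sigma < \lambda/(1+\sigma)$.  Then
there exists $\delta>0$ with the following property.  If
$(a,b,c) = (x_{2n},x_{2n+1},x_{2n+2})$ with $n \geq 1$ and
$b-a < \delta \, b$, then $c-a < \lambda \, (b-a)$.
\end{lemma}

\begin{proof}
Put $w = b-a$ and $z = a + \lambda w$, and suppose that $z \leq c$.  We
show that $w/b$ cannot be arbitrarily small.  Separate the ring
$(a,b)$ from the earlier ones by setting
\begin{equation}
  f(x) = \Gamma - \sum_{i=0}^{n-1}
           x^2 \int_{x_{2i}/x}^{x_{2i+1}/x} K(\theta) \, \d\theta \,,
  \qquad
  g(x) = x^2 \int_{a/x}^{b/x} K(\theta) \, \d\theta
\end{equation}
for $x \geq a$ and $x \geq b$, respectively.  By \eqref{e.rings},
$\omega(a)=f(a)$ and $\omega = f-g$ on $[b,c]$.  Thus,
\begin{equation}
  \label{e.three}
  f(a) = 0 \,, \qquad f(b) = g(b) \,, \qquad f(z) \leq g(z) \,.
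\end{equation}

For $0 \leq r < s < x$, differentiation and integration by parts give
\begin{align}
  \frac{\d^2}{\d x^2}
    \biggl( x^2 \int_{r/x}^{s/x} K \, \d\theta \biggr)
  & = \Bigl[ \theta^2 K' - 2\theta K \Bigr]_{r/x}^{s/x}
      + 2 \int_{r/x}^{s/x} K \, \d\theta
    = \int_{r/x}^{s/x} \theta^2 K'' \, \d\theta \,.
\end{align}
The intervals of integration in $f$ are disjoint, so $f'' \geq -M$,
where $M = \int_0^1 \max\{K'',0\} \, \d\theta$ is finite by
\ref{i.con}.  Therefore, $h(x) = f(x) + \tfrac12 M (x-a)^2$ is convex
with $h(a)=0$, which implies $\lambda \, h(b) \leq h(z)$.  By
\eqref{e.three},
\begin{equation}
  \label{e.convex}
  \lambda \, g(b) \leq g(z) + \tfrac12 M \lambda^2 w^2 \,.
\end{equation}

It remains to evaluate $g$ at $x = a + \mu w$ for $\mu=1$ and
$\mu=\lambda$.  Substituting $x\theta = a + tw$ and using \ref{i.asy},
we find that, as $w/b \to 0$,
\begin{equation}
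  g(x)
  = x \, w \int_0^1 K \Bigl( 1 - (\mu-t) \, \frac wx \Bigr) \, \d t
  \sim k \, b^{1-\sigma} \, w^{1+\sigma}
       \int_0^1 (\mu-t)^\sigma \, \d t \,.
\end{equation}
Divide \eqref{e.convex} by $k \, b^{1-\sigma} \, w^{1+\sigma}$.  The
last term becomes $O((w/b)^{1-\sigma})$, so that
\begin{equation}
  \label{e.limit}
  \frac{\lambda}{1+\sigma}
  \leq \int_0^1 (\lambda-t)^\sigma \, \d t + o(1) \,,
\end{equation}
with an error depending only on $K$, $\lambda$, and $w/b$.  The
integral is at most $\lambda^\sigma < \lambda/(1+\sigma)$, so
\eqref{e.limit} is false when $w/b$ is small enough.
\end{proof}

\begin{theorem} \label{t.breakdown}
Suppose that $K$ satisfies \ref{i.pos}--\ref{i.con} and that $\omega$
is a ring pattern with infinitely many rings.  Then the zeros $x_n$
converge to a finite limit.
\end{theorem}

\begin{proof}
Otherwise, $x_n \to \infty$.  Since
$x_{2n+1}-x_{2n} \leq m(x_{2n+1}) = o(x_{2n+1})$ by
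Lemma~\ref{l.density}, Lemma~\ref{l.gap} provides an index $N$ such
that
\begin{equation}
  x_{2n+2} - x_{2n} < \lambda \, (x_{2n+1} - x_{2n})
  \qquad \text{for all } n \geq N \,.
\end{equation}
Summation gives $x_{2n} - x_{2N} \leq \lambda \, m(x_{2n})$ for
$n \geq N$, in contradiction to Lemma~\ref{l.density}.
\end{proof}

This completes the proof of the breakdown theorem.  The following
remarks and corollary recover the supplements to it given in
\cite{DO}.

\begin{remark} \label{r.rate}
The geometric rate of \cite[Remark~6]{DO} is a by-product.  The proof
of Lemma~\ref{l.gap} works for any $\lambda = 1+q$ with $q>0$ for
which the integral in \eqref{e.limit} is less than
$\lambda/(1+\sigma)$, that is,
\begin{equation}
  \label{e.q}
  (1+q)^{1+\sigma} - q^{1+\sigma} < 1+q \,.
\end{equation}
It also works with rings and gaps interchanged.  Indeed, $-\omega$
satisfies \eqref{e.rings} with $R$ replaced by its complement and
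$\Gamma$ replaced by the convex function
$x^2 \int_0^1 K \, \d\theta - \Gamma$, so that $f'' \geq -M$ still
holds.  As $x_n/x_{n+1} \to 1$ by Theorem~\ref{t.breakdown}, every $q>0$
satisfying \eqref{e.q} gives
$x_{n+2}-x_{n+1} < q \, (x_{n+1}-x_n)$ for all large $n$.  When
$\sigma < \log_2 3 - 1$, inequality \eqref{e.q} holds at $q=1$, hence
for some $q<1$.
\end{remark}

\begin{remark}
In Theorem~\ref{t.breakdown}, condition \ref{i.pos} can be weakened to
$K \geq 0$, so that the kernels of \cite[Remark~7]{DO} are covered as
well.  By \ref{i.asy}, $K>0$ on $[\vartheta,1)$ for some
$\vartheta \in (0,1)$.  Applied to $E_n \cap [\vartheta,1]$, the proof
of Lemma~\ref{l.density} yields
$m(x_n) = m(\vartheta x_n) + o(x_n)$.  Since $m(x)/x$ is monotone on
each ring and each gap, its upper limit $\ell$ as $x \to \infty$
equals its upper limit along $\{x_n\}$.  Thus
$\ell \leq \vartheta \ell$, so $\ell=0$, and the conclusion of
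Lemma~\ref{l.density} persists.
\end{remark}

\begin{corollary}
Suppose that $K$ satisfies \ref{i.pos}--\ref{i.con} and that
$K(\theta) = o(\theta)$ as $\theta \to 0$.  Then there is no ring
pattern on $[0,\infty)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t.breakdown}, such a pattern would have a last ring or
gap $(x_n,\infty)$.  We exclude this as in \cite[Lemma~2]{DO}.  Let
$x \to \infty$.  On a ring, we would have
$0 \leq \omega(x) \leq \Gamma - x^2 \int_{x_n/x}^1 K \, \d\theta \to
-\infty$.  On a gap, we would have
$0 \geq \omega(x) \geq \Gamma - x^2 \int_0^{x_n/x} K \, \d\theta \to
\Gamma$.  Both are impossible.
\end{proof}

\section{Existence of unbounded ring patterns}
\label{s.example}

The kernel $K(\theta) = \theta^2 \, (1-\theta)$ satisfies all
assumptions of Theorem~\ref{t.breakdown}, and those of
\cite[Theorem~4]{DO}, except that its exponent is $\sigma=1$.  It
turns \eqref{e.omega} into a second order differential equation with a
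relay, to which the usual energy identity applies.

\begin{theorem}
For $K(\theta) = \theta^2 \, (1-\theta)$ and any $\Gamma>0$, there is a
ring pattern on $[0,\infty)$ with infinitely many rings.
\end{theorem}

\begin{proof}
We construct a piecewise polynomial $v \in C^1([0,\infty))$ which
satisfies
\begin{equation}
  \label{e.ode}
  v'' = 2\Gamma - x^2 \, H(v) \,, \qquad v(0) = v'(0) = 0 \,,
\end{equation}
away from its zeros.  Two integrations then give
$v(x) = \Gamma x^2 - \int_0^x (x-y) \, y^2 \, H(v(y)) \, \d y$, which
is \eqref{e.omega} for $\omega = v/x^2$.

Take $v = \Gamma x^2 - x^4/12$ up to its zero $x_1 = \sqrt{12\Gamma}$,
where $v'(x_1) = -2\Gamma x_1$.  Now suppose that $v$ has been
constructed up to a zero at or beyond $x_1$ with slope $-s<0$.
Continuing with $v''=2\Gamma$ produces a gap of width $s/\Gamma$, which
ends at a point $a$ with $v'(a)=s$.  From there, we continue with
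$v'' = 2\Gamma - x^2 < -10\Gamma$.  This produces a bounded ring
$(a,b)$, on which
\begin{equation}
  \tfrac12 \, v'(b)^2 - \tfrac12 \, s^2
  = \int_a^b (2\Gamma - x^2) \, v' \, \d x
  = \int_a^b 2x \, v \, \d x > 0 \,.
\end{equation}
Thus $v'(b) < -s$, and the construction can be repeated.  Every gap
has width at least $2x_1$, so the rings and gaps exhaust $[0,\infty)$.
\end{proof}

\section{Discussion}
\label{s.discussion}

Breakdown results from a conflict between two scales.  On the large
scale, the factor $x^2$ in \eqref{e.omega} requires the rings to
become sparse.  On the scale of a single ring, the infinite slope of
$K$ at $\theta=1$ keeps each gap comparable to, or smaller than, the
ring before it.  When $\sigma=1$, the second constraint disappears and
the pattern may go on forever.

We leave two questions open.  First, for
$\log_2 3 - 1 \leq \sigma < 1$, Remark~\ref{r.rate} does not decide
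whether the zeros approach their limit at a geometric rate.  Second,
our argument does not address the full HHMO-model, where the onset of
precipitation is a free boundary.  It does suggest that, there too,
one might look for an arbitrary bound on the ratio of gap to ring
instead of a contraction estimate.

\begin{thebibliography}{9}

\bibitem{DO}
{\sc Z.~Darbenas and M.~Oliver}, {\em Breakdown of Liesegang
precipitation bands in a simplified fast reaction limit of the
Keller--Rubinow model}, NoDEA Nonlinear Differential Equations Appl.,
28 (2021), Paper No.~4.  arXiv:1911.09084.

\bibitem{DHO20}
{\sc Z.~Darbenas, R.~van~der Hout, and M.~Oliver}, {\em Conditional
uniqueness of solutions to the Keller--Rubinow model for Liesegang
rings in the fast reaction limit}, 2020.  arXiv:2011.12441.

\bibitem{DHO22}
{\sc Z.~Darbenas, R.~van~der Hout, and M.~Oliver}, {\em Long-time
asymptotics of solutions to the Keller--Rubinow model for Liesegang
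rings in the fast reaction limit}, Ann. Inst. H. Poincar\'e C Anal.
Non Lin\'eaire, 39 (2022), pp.~1413--1458.

\bibitem{GST}
{\sc P.~Gurevich, R.~Shamin, and S.~Tikhomirov}, {\em
Reaction-diffusion equations with spatially distributed hysteresis},
SIAM J. Math. Anal., 45 (2013), pp.~1328--1355.

\bibitem{HHMO07}
{\sc D.~Hilhorst, R.~van~der Hout, M.~Mimura, and I.~Ohnishi}, {\em
Fast reaction limits and Liesegang bands}, in Free Boundary Problems,
Birkh\"auser, Basel, 2007, pp.~241--250.

\bibitem{HHMO09}
{\sc D.~Hilhorst, R.~van~der Hout, M.~Mimura, and I.~Ohnishi}, {\em A
mathematical study of the one-dimensional Keller and Rubinow model for
Liesegang bands}, J. Stat. Phys., 135 (2009), pp.~107--132.

\bibitem{KR}
{\sc J.~B. Keller and S.~I. Rubinow}, {\em Recurrent precipitation and
Liesegang rings}, J. Chem. Phys., 74 (1981), pp.~5000--5007.

\bibitem{Visintin}
{\sc A.~Visintin}, {\em Evolution problems with hysteresis in the
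source term}, SIAM J. Math. Anal., 17 (1986), pp.~1113--1138.

\end{thebibliography}

\end{document}
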